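\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A short proof of the Cossidente--Pavese bounds\\ for subspace codes in ${\rm PG}(2n-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle

\begin{abstract}
A $(2n,M,4;n)_q$ constant--dimension subspace code is a family of $M$ projective $(n-1)$--spaces of $\PG(2n-1,q)$, no two of which share a projective $(n-2)$--space. For all $n\ge4$ and all $q$, Cossidente and Pavese obtained large codes of this kind from Segre varieties and hyperbolic quadrics. Here their theorem is proved by linear algebra and the pigeonhole principle. For $n\ge5$, a single coset of a Gabidulin code supplies $q^{n^2-n-8}$ codewords in place of the fewer than $q^{n(n-1)/2+3}$ that they gain from quadrics and spreads. Their sharper bound for $n=4$ is also proved in full.
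\end{abstract}

\section{Introduction}

Let $q$ be a prime power. The {\em subspace distance} between two $k$--dimensional subspaces $X,Y$ of $\GF(q)^r$ is $2k-2\dim(X\cap Y)$. A set of $M$ such subspaces with minimum distance $d$ is an $(r,M,d;k)_q$ {\em constant--dimension subspace code}. These codes correct errors in random network coding \cite{KK}, and the central question is how large $M$ can be. A survey is given in \cite{Ksurvey}.

Most good subspace codes come from {\em rank metric codes}, that is, sets of matrices whose differences have large rank. The optimal ones, called {\em maximum rank distance} (MRD) codes, are due to Delsarte \cite{Delsarte} and Gabidulin \cite{Gabidulin}. They give subspace codes through the lifting map of \cite{SKK}.

Cossidente and Pavese \cite{CP} constructed a $(2n,B+E,4;n)_q$ code for every $n\ge4$. Here $B$ is the size of a code obtained by lifting one MRD code in two ways; see also \cite{XC}. The excess $E$ is an explicit expression, depending on the parity of $n$, which is recalled in Section~\ref{construction}. The difficulty of their theorem lies in this excess. They reach it by placing the skew--symmetric matrices inside an MRD code, by means of a Segre variety and a Singer group, and then adding generators of hyperbolic quadrics and subspaces built from partial spreads.

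Later papers enlarge the same code of size $B$ by inserting subspaces that meet each of two fixed complementary subspaces in at least a line \cite{CKMP,LCWT,Kinterplay}, and they improve on \cite{CP} for various parameters. The closest to this note is that of Lao, Chen, Weng and Tan \cite[Section 2]{LCWT}, from which we take the insertion criterion and the block shape of the generator matrices. There each of four blocks ranges over a rank metric code of its own, two of these codes are split into matched cosets, and the distance is checked case by case.

In this note we give a short proof of the theorem of Cossidente and Pavese (Theorem~\ref{even}, Theorem~\ref{odd}). The simplification is to put no distance condition on the blocks. Together they form one $n\times n$ matrix, and we keep those matrices that fall in the most popular coset of the MRD code already in use. Averaging over translates of a code is the classical Bassalygo--Elias argument, which Gadouleau and Yan \cite{GY} applied to constant--rank codes. Here it yields $q^{n^2-n-8}$ additional codewords (Theorem~\ref{main}), and for $n\ge5$ the crudest estimates show that this exceeds $E$. For $n=4$ the value $E$ is attained by a Desarguesian spread and its opposite reguli.

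For $n=4$ a larger code is given in \cite[Theorem 4.1]{CP}, of a size first reached by Etzion and Silberstein \cite{ES}. For completeness we prove this too, in Section~\ref{eight}. The other results do not depend on that section.

Throughout, $n\ge4$ and dimensions are vector space dimensions over $\GF(q)$, so that a {\em line} is a $2$--dimensional subspace. Subspaces are {\em disjoint} if they meet in $0$, and $\gauss{n}{r}{q}$ is the Gaussian binomial coefficient. Theorem numbers in \cite{CP} refer to the arXiv version.

\section{The geometric setting}

This section collects three known facts, with their proofs.

\subsection{A linear MRD code}

Identify the $n\times n$ matrices over $\GF(q)$ with the $\GF(q)$--linear maps of $\GF(q^n)$ to itself, and let $\cM$ be the space of maps
$$
x\mapsto c_0x+c_1x^q+\dots+c_{n-2}x^{q^{n-2}},\qquad c_i\in\GF(q^n).
$$
A non--zero polynomial of this form has at most $q^{n-2}$ roots. Hence $|\cM|=q^{n^2-n}$, and the non--zero members of $\cM$ have rank at least $2$.

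It follows that restriction to a hyperplane $H$ is injective on $\cM$, so by counting it is a bijection onto ${\rm Hom}(H,\GF(q^n))$. Thus exactly $q^{n(j-1)}-1$ non--zero members of $\cM$ vanish on a given subspace of codimension $j\ge1$. The M\"obius function of the lattice of subspaces is $(-1)^kq^{\binom k2}$ on intervals of length $k$. M\"obius inversion therefore counts the members with a given kernel of codimension $r$, and summing over the kernels gives the formula below.

\begin{lemma}[\cite{Delsarte,Gabidulin}]\label{mrd}
The space $\cM$ has $q^n$ cosets in the space of $n\times n$ matrices and contains no matrix of rank $1$. For $2\le r\le n$, the number of its members of rank $r$ is
$$
a_r=\gauss{n}{r}{q}\sum_{j=2}^{r}(-1)^{r-j}\gauss{r}{j}{q}q^{\binom{r-j}{2}}\bigl(q^{n(j-1)}-1\bigr).
$$
\end{lemma}

\subsection{Two liftings}

For an $n\times n$ matrix $Z$, let $L(Z)$ and $L'(Z)$ be the row spaces of $(I_n\,|\,Z)$ and $(Z\,|\,I_n)$ in $\GF(q)^{2n}$. Then
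\begin{equation}\label{lift}
\dim\bigl(L(Z_1)\cap L(Z_2)\bigr)=\dim\bigl(L'(Z_1)\cap L'(Z_2)\bigr)=n-\rk(Z_1-Z_2).
\end{equation}
Put $S=L'(0)$ and $S'=L(0)$, so that $\GF(q)^{2n}=S'\oplus S$. Call a set $\cD$ of $n$--dimensional subspaces {\em admissible} if distinct members meet in dimension at most $n-2$, and every member contains a line of $S$ and a line of $S'$. Let $\cD$ be admissible, and put
$$
\cL=\{L(Z):Z\in\cM\},\qquad \cL'=\{L'(Z):Z\in\cM,\ \rk Z\le n-2\}.
$$
By (\ref{lift}), two members of $\cL$, or two members of $\cL'$, meet in dimension at most $n-2$.

If an $n$--dimensional subspace $Y$ contains a line disjoint from a subspace $X$, then $\dim(X\cap Y)\le n-2$. This settles all the mixed pairs. Indeed, the members of $\cL$ are disjoint from $S$, while those of $\cL'\cup\cD$ contain a line of $S$. Likewise the members of $\cL'$ are disjoint from $S'$, while those of $\cD$ contain a line of $S'$.

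Hence $\cL\cup\cL'\cup\cD$ has minimum distance at least $4$ and has $B+|\cD|$ members, where
$$
B=|\cL|+|\cL'|=q^{n^2-n}+\sum_{r=2}^{n-2}a_r+1 .
$$
Since $a_2>0$, two members of $\cL$ are at distance exactly $4$. Keeping these two and deleting other codewords at will, we obtain the insertion criterion of \cite{CKMP,LCWT} in the following form.

\begin{lemma}\label{insert}
If $\cD$ is admissible, then a $(2n,M,4;n)_q$ code exists for every integer $M$ with $2\le M\le B+|\cD|$.
\end{lemma}

\subsection{Partial spreads of $\PG(3,q)$}

A {\em partial spread} is a set of pairwise disjoint lines. Let $n=4$, and suppose that the $(q^2+1)(q^2+q+1)$ lines of $\GF(q)^4$ are partitioned into partial spreads $\cP_1,\dots,\cP_s$. Identify both $S'$ and $S$ with $\GF(q)^4$, and take all subspaces $U\oplus W$ of $S'\oplus S$ with $U$ and $W$ in the same class. Two of them meet in
$$
(U_1\cap U_2)\oplus(W_1\cap W_2).
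$$
If they come from different classes, both summands have dimension at most $1$. If they are distinct and come from the same class, one summand is $0$. In either case the intersection has dimension at most $2$.

\begin{lemma}[cf.\ \cite{ES,CKMP}]\label{product}
For $n=4$, a partition of the lines of $\PG(3,q)$ into partial spreads $\cP_1,\dots,\cP_s$ gives an admissible set of size $\sum_i|\cP_i|^2$.
\end{lemma}

\section{The construction}\label{construction}

Consider all $n\times n$ matrices
$$
Z=\begin{pmatrix}A&0\\ C&D\end{pmatrix},\qquad \rk C\le n-4,
$$
where $A$, $C$, $D$ have sizes $2\times(n-2)$, $(n-2)\times(n-2)$, $(n-2)\times2$. Let $X(Z)$ be the row space of
$$
\left(\begin{array}{cc|cc}I_2&A&0&0\\ 0&C&I_{n-2}&D\end{array}\right).
$$
The first two rows span a line of $S'$. The vectors $(0,0\,|\,v,vD)$ with $vC=0$ form a subspace of $S\cap X(Z)$ of dimension at least $2$. Moreover, interchanging the two middle blocks of columns turns the displayed matrix into $(I_n\,|\,Z)$, so (\ref{lift}) gives
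$$
\dim\bigl(X(Z_1)\cap X(Z_2)\bigr)=n-\rk(Z_1-Z_2).
$$
Therefore the subspaces $X(Z)$, with $Z$ in any one coset of $\cM$, are distinct and form an admissible set.

To count the matrices $Z$, choose the first $n-4$ rows of $C$ freely, and choose the last two in a fixed $(n-4)$--dimensional space containing those rows. This gives $q^{(n-4)(n-2)+2(n-4)}=q^{n^2-4n}$ choices for $C$. There are $q^{4n-8}$ choices for $A$ and $D$, hence at least $q^{n^2-8}$ matrices $Z$ in all. One of the $q^n$ cosets of $\cM$ contains at least $q^{n^2-n-8}$ of them, and Lemma~\ref{insert} applies.

\begin{theorem}\label{main}
For all $n\ge4$ and all $q$, a $(2n,M,4;n)_q$ code exists for every integer $M$ with
$$
2\le M\le B+q^{n^2-n-8}.
$$
\end{theorem}

It remains to compare this with the numbers of \cite{CP}. Put $N=n(n-1)/2$, so that $n^2-n-8=2N-8$, and let
$$
K=\begin{cases}
q^{\frac{n(n-2)}{4}}\prod_{i=0}^{(n-2)/2}(q^{2i+1}-1)&\text{if $n$ is even},\\[4pt]
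q^{\frac{(n-1)(n-3)}{4}}\prod_{i=1}^{(n-1)/2}(q^{2i+1}-1)&\text{if $n$ is odd},
\end{cases}
$$
$$
T=\prod_{i=1}^{n-1}(q^i+1)+K-2q^N .
$$
Replacing each factor $q^{2i+1}-1$ by $q^{2i+1}$ shows that $K<q^N$. Also $\prod_{i=1}^{n-1}(1+q^{-i})<\exp(\sum_{i\ge1}2^{-i})<3$. Since $2n-2\le N$, we get
\begin{equation}\label{est}
T<2q^N,\qquad\text{and}\qquad x(x-1)<q^N\ \text{ for }\ 1\le x\le q^{n-1}.
\end{equation}
The numbers $M$ in the next two theorems are larger than $2$, because each subtracted term is at most $q^{n^2-n-3}$. So only the upper bound on $M$ in Lemma~\ref{insert} and Theorem~\ref{main} needs checking.

\subsection{$n$ even}

Here the excess in \cite[Theorem 3.3]{CP} is
$$
E=(q+1)T-q\sum_{r=1}^{(n-2)/2}\gauss{n/2}{r}{q^2}+\theta(\theta-1),\qquad \theta=\gauss{n/2}{1}{q^2}<q^{n-1}.
$$
If $n\ge6$, then $N\ge15$ and (\ref{est}) gives
$$
E<(2q+3)q^N<q^{N+3}\le q^{2N-8},
$$
so Theorem~\ref{main} applies.

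If $n=4$, then $T=(q^2+1)(q^2+q+1)$ and $E=(q^2+1)(q^3+3q^2+q+1)$. Write $\GF(q)^4=F^2$ with $F=\GF(q^2)$. The $q^2+1$ lines $Fv$, $v\ne0$, form a partial spread $\cP_\infty$, the Desarguesian spread. Any other line $U$ is disjoint from $cU$ for all $c\in F\setminus\GF(q)$, since a line containing both $v\neq0$ and $cv$ equals $Fv$. So the remaining $(q^2+1)(q^2+q)$ lines fall into $q(q^2+1)$ orbits under $F^*$, each a partial spread of size $q+1$. Lemma~\ref{product} gives an admissible set of size
$$
(q^2+1)^2+q(q^2+1)(q+1)^2=E,
$$
and Lemma~\ref{insert} completes the even case.

\begin{theorem}[{\cite[Theorem 3.3]{CP}}]\label{even}
For every even $n\ge4$ and every $q$ there is a $(2n,M,4;n)_q$ code with
\begin{align*}
M={}&q^{n^2-n}+\sum_{r=2}^{n-2}a_r-q\sum_{r=1}^{(n-2)/2}\gauss{n/2}{r}{q^2}+\gauss{n/2}{1}{q^2}\left(\gauss{n/2}{1}{q^2}-1\right)+1\\
&+(q+1)\left(\prod_{i=1}^{n-1}(q^i+1)-2q^{\frac{n(n-1)}2}+q^{\frac{n(n-2)}4}\prod_{i=0}^{(n-2)/2}(q^{2i+1}-1)\right).
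\end{align*}
\end{theorem}

\subsection{$n$ odd}

Here the excess in \cite[Theorem 3.4]{CP} is
$$
E=T+y(y-1),\qquad y=q^{n-2}+q^{n-4}+\dots+q^3+1<q^{n-1}.
$$
As $n\ge5$, we have $N\ge10$, and (\ref{est}) gives
$$
E<3q^N<q^{N+2}\le q^{2N-8}.
$$
Again Theorem~\ref{main} applies.

\begin{theorem}[{\cite[Theorem 3.4]{CP}}]\label{odd}
For every odd $n\ge5$ and every $q$ there is a $(2n,M,4;n)_q$ code with
\begin{align*}
M={}&q^{n^2-n}+\sum_{r=2}^{n-2}a_r+y(y-1)+1\\
&+\prod_{i=1}^{n-1}(q^i+1)-2q^{\frac{n(n-1)}2}+q^{\frac{(n-1)(n-3)}4}\prod_{i=1}^{(n-1)/2}(q^{2i+1}-1).
\end{align*}
\end{theorem}

\begin{remark}
{\rm For $n\ge6$ the coset can be taken to be $\cM$ itself. The matrices $Z$ for which the last two rows of $C$ vanish form a space of dimension $n^2-2n$. It meets $\cM$ in at least $q^{n^2-3n}\ge q^{N+3}>E$ matrices.}
\end{remark}

\section{The case of $\PG(7,q)$}\label{eight}

As in \cite{ES,CKMP}, the sharper bound for $n=4$ comes from applying Lemma~\ref{product} to a {\em parallelism}, that is, a partition of the lines of $\PG(3,q)$ into $q^2+q+1$ spreads of size $q^2+1$. Parallelisms were constructed by Denniston \cite{Denniston} and Beutelspacher \cite{Beutelspacher}. We verify their existence directly. For $q\ge3$ the argument is a coordinate version of the known construction by regulus switching, in the form due to Johnson; see \cite{JP}.

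For $q=2$, write the vectors of $\GF(2)^4$ as hexadecimal digits, and a line as its three non--zero vectors. The columns of the following classical solution of Kirkman's schoolgirl problem form a parallelism.
\begin{center}\ttfamily
\begin{tabular}{ccccccc}
123&145&167&189&1AB&1CD&1EF\\
48C&28A&29B&2CE&2DF&246&257\\
5AF&3DE&3CF&356&347&39A&38B\\
6BD&69F&4AE&4BF&59C&5BE&49D\\
79E&7BC&58D&7AD&68E&78F&6AC
\end{tabular}
\end{center}

Let $q\ge3$. View $F=\GF(q^2)$ as an affine plane over $\GF(q)$, and put $\Tr(z)=z+z^q$. Choose $t\in\GF(q)\setminus\{0,1\}$ and $c\in F$ with $c^{q+1}=t$, and let $\Lambda_0$ be the affine line $\Tr(cz)=1+t$. No $z$ with $z^{q+1}=1$ lies on $\Lambda_0$. Otherwise the conjugates $cz$ and $(cz)^q$, having sum $1+t$ and product $t$, would be the two distinct elements $1,t$ of $\GF(q)$.

For each of the $q^2+q$ affine lines $\Lambda=\lambda+\GF(q)\delta$ of $F$, let $\cP_\Lambda$ consist of the following lines of $F^2$:
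\begin{enumerate}
\item $R_u=\langle(u,u\lambda),(0,u\delta)\rangle$, where $u\in F^*$;
\item $G_{\alpha,\beta}=\{(x,\alpha x+\beta x^q):x\in F\}$, where $\beta\ne0$ and $\alpha+\beta\Lambda_0=\Lambda$.
\end{enumerate}
The family (1) depends only on $\Lambda$. Together with the Desarguesian spread $\cP_\infty$, these classes cover all lines. Indeed, the line $\{0\}\times F$ is in $\cP_\infty$, and a line meeting it in dimension $1$ is of type (1). A line disjoint from it is the graph of a map $x\mapsto\alpha x+\beta x^q$, so it is of type (2) if $\beta\neq0$ and lies in $\cP_\infty$ if $\beta=0$.

We check that each $\cP_\Lambda$ is a partial spread. A non--zero vector of $R_u$ determines $u$ up to a factor in $\GF(q)^*$, so distinct lines of type (1) are disjoint. The vectors $(x,x')$ of $R_u$ with $x\ne0$ have $x'/x\in\Lambda$. On the other hand, a non--zero vector $(x,x')$ of $G_{\alpha,\beta}$ has $x\neq0$ and $x'/x=\alpha+\beta\zeta$ with $\zeta=x^{q-1}$. As $\zeta^{q+1}=1$, we have $\zeta\notin\Lambda_0$ and so $x'/x\notin\Lambda$. Hence lines of different types are disjoint.

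Finally, suppose that this vector also lies on $G_{\alpha',\beta'}\in\cP_\Lambda$. Subtracting $\alpha+\beta\zeta=\alpha'+\beta'\zeta$ from $\alpha+\beta\Lambda_0=\alpha'+\beta'\Lambda_0$ gives
$$
\beta(\Lambda_0-\zeta)=\beta'(\Lambda_0-\zeta).
$$
The affine line $\Lambda_0-\zeta$ misses $0$, and such a line has a unique equation $\Tr(\varepsilon z)=1$. Thus $\varepsilon/\beta=\varepsilon/\beta'$, whence $\beta=\beta'$ and $\alpha=\alpha'$.

So $q^2+q+1$ partial spreads, each of size at most $q^2+1$, cover all $(q^2+1)(q^2+q+1)$ lines. They must form a parallelism.

For every $q$, Lemma~\ref{product} now gives an admissible set of size $(q^2+q+1)(q^2+1)^2$. For $n=4$ we have
$$
B=q^{12}+a_2+1=q^{12}+(q^2-1)(q^2+1)^2(q^2+q+1)+1,
$$
and Lemma~\ref{insert} adds the two numbers.

\begin{theorem}[{\cite{ES}, \cite[Theorem 4.1]{CP}}]
For every $q$ there is an $(8,M,4;4)_q$ code with
$$
M=q^{12}+q^2(q^2+1)^2(q^2+q+1)+1 .
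$$
\end{theorem}

\end{document}
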